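\documentclass[11pt]{amsart}
\usepackage{a4wide,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}

\begin{document}

\title[A short existence proof for cross-diffusion population systems]
{A short proof of global existence for multi-species
cross-diffusion population systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Daus and J\"ungel proved that the $n$-species
Shigesada--Kawasaki--Teramoto system with power-law transition rates has
global weak solutions under a detailed balance or a weak cross-diffusion
condition. We prove both of their existence theorems, at full strength, by
one short argument. The approximate problem is a finite system of ordinary
differential equations, and there is a single passage to the limit. We use
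no time discretization, topological fixed-point theorem, higher-order
regularization or duality estimate, and we quote no Aubin--Lions lemma.
\end{abstract}

\maketitle

\section{The theorem}

Let $\Omega\subset\R^d$, $d\ge1$, be a bounded Lipschitz domain with outer
normal $\nu$. Let $T>0$ and $Q=\Omega\times(0,T)$. We consider the system
\[
 \pa_tu_i=\Delta F_i(u)+f_i(u)\ \text{ in }Q,\qquad
 \na F_i(u)\cdot\nu=0\ \text{ on }\pa\Omega,\qquad u_i(0)=u_i^0,
\]
for $u=(u_1,\dots,u_n)$, where
\[
 F_i(u)=u_i\Big(a_{i0}+\sum_{j=1}^na_{ij}u_j^s\Big),\qquad
 f_i(u)=u_i\Big(b_{i0}-\sum_{j=1}^nb_{ij}u_j^\sigma\Big),
\]
and $a_{i0},a_{ij},b_{i0},b_{ij}\ge0$. The diffusion matrix is
$A_{ij}=\pa F_i/\pa u_j$. For $n=2$ and $s=\sigma=1$ this is the model of
Shigesada, Kawasaki and Teramoto \cite{SKT}. Put
\[
 \mu=\max\{1,s\},\qquad p=2s+\frac{2\mu}{d},\qquad
 h_s(r)=\begin{cases} r\log r-r+1,& s=1,\\[2pt]
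 \dfrac{r^s-sr}{s-1}+1,& s\neq1.\end{cases}
\]
Then $h_s''(r)=sr^{s-2}$ and $h_s(1)=h_s'(1)=0$, so $h_s\ge0$. Also
$r^\mu\le C(1+h_s(r))$ for $r\ge0$. We make the following assumptions.

\begin{itemize}
\item[(H1)] $s>\max\{0,1-2/d\}$. If $s\ge1$, then $\sigma=1$. If $s<1$, then
$0\le\sigma<2s-1+2/d$.
\item[(H2)] The functions $u_i^0\ge0$ are measurable and
$h_s(u_i^0)\in L^1(\Omega)$.
\item[(H3)] There are $\pi_1,\dots,\pi_n>0$ such that, with
$c_{ij}=\pi_ia_{ij}$,
\[
 \kappa:=\min_i\Big\{\Big(1+\frac1s\Big)c_{ii}-\sum_{j\ne i}\gamma_{ij}\Big\}>0,
 \qquad\text{where }
 \gamma_{ij}:=\frac{c_{ij}+c_{ji}}2-\frac{\sqrt{c_{ij}c_{ji}}}{\mu}\ge0 .
\]
\end{itemize}

By (H1), $p>1+s$ and $p>1+\sigma$. We can therefore define
$q\in[2d+2,\infty)$ through its conjugate exponent
\[
 q'=\min\Big\{\frac p{1+s},\ \frac p{1+\sigma},\ \frac{2d+2}{2d+1}\Big\}>1 .
\]
The space of test functions is
\[
 X=\begin{cases} W^{1,q}(\Omega),& s=1,\\
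 W^{2,q}_\nu(\Omega):=\{\phi\in W^{2,q}(\Omega):\na\phi\cdot\nu=0
 \text{ on }\pa\Omega\},& s\ne1.\end{cases}
\]
It is separable and reflexive, and it contains the constants and
$C_c^\infty(\Omega)$. Since $q\ge2d+2$, it embeds continuously in
$H^1(\Omega)\cap L^\infty(\Omega)$. In particular $L^1(\Omega)$ embeds
injectively in $X'$.

\begin{theorem}[Chen, Daus and J\"ungel \cite{CDJ}]
Assume {\rm(H1)--(H3)}. There are functions $u_1,\dots,u_n\ge0$ with
\[
 u_i\in L^\infty(0,T;L^\mu(\Omega))\cap L^p(Q),\qquad
 u_i^s\in L^2(0,T;H^1(\Omega)),\qquad \pa_tu_i\in L^{q'}(0,T;X'),
\]
such that $u_i(0)=u_i^0$ in $X'$ and, for all $\phi\in L^q(0,T;X)$,
\begin{equation}\label{weak}
 \int_0^T\langle\pa_tu_i,\phi\rangle\,dt-\int_Qf_i(u)\phi=
 \begin{cases}
 \displaystyle-\int_Q\sum_jA_{ij}(u)\na u_j\cdot\na\phi,& s=1,\\[12pt]
 \displaystyle\int_QF_i(u)\Delta\phi,& s\ne1.
 \end{cases}
\end{equation}
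\end{theorem}

This statement contains both Theorem 1 ($s=1$) and Theorem 2 ($s\ne1$) of
\cite{CDJ}. Those theorems assume (H1), (H2) and one of the four conditions
below, for all $i$. \emph{Detailed balance} means that
$\pi_ia_{ij}=\pi_ja_{ji}$ for all $i,j$ and some positive weights $\pi_i$.
\begin{itemize}
\item[(a)] $s\le1$, detailed balance holds, and $a_{ii}>0$.
\item[(b)] $s\le1$ and
$a_{ii}>\frac{s}{2(s+1)}\sum_{j}(\sqrt{a_{ij}}-\sqrt{a_{ji}})^2$.
\item[(c)] $s>1$, detailed balance holds, and
$a_{ii}>\frac{s-1}{s+1}\sum_{j\ne i}a_{ij}$.
\item[(d)] $s>1$ and $a_{ii}>\frac1{2(s+1)}\sum_{j\ne i}
\big(s(a_{ij}+a_{ji})-2\sqrt{a_{ij}a_{ji}}\big)$.
\end{itemize}
Each inequality is exactly (H3), with the detailed balance weights in (a)
and (c), and with $\pi_i=1$ in (b) and (d). For $s=1$ we have $p=2+2/d$ and
$q=2(d+1)$, as in \cite[Theorem 1]{CDJ}. For $s\ne1$,
\cite[Theorem 2]{CDJ} uses the test space $W^{m,q}_\nu(\Omega)$ with some
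finite $q\ge2$ and with $m\ge2$, $m>d/2$. That space embeds continuously in
$X$, so the statement follows by restriction.

\section{Earlier proofs and what is new}

The entropy method for this model goes back to \cite{GGJ,CJ} for two
species. The weights $\pi_i$ and conditions (a)--(d) are due to \cite{CDJ}.
The proof in \cite{CDJ} discretizes time and adds an elliptic operator of
order $2m$. It solves each time step by a lemma from \cite{J}, which rests
on the Leray--Schauder theorem. It then uses discrete versions of the
Gronwall and Aubin--Lions lemmas. The case $s\ne1$ has a second, longer
proof, with two correction matrices added to $A$ and two nonlinear
Aubin--Lions lemmas.

Several other constructions are known. To my knowledge, none of them has
been carried out under the full hypotheses above.

\begin{itemize}
\item Desvillettes, Lepoutre and Moussa \cite{DLM} treat two species with
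concave rates. They combine time discretization, a Galerkin method in the
entropy variables, the Leray--Schauder theorem and a duality estimate, and
take successive limits.
\item Lepoutre and Moussa \cite{LM} treat $n$ species by the time-discrete
scheme of \cite{DLMT}, duality and a nonlinear Aubin--Lions lemma. They do
not need $s>1-2/d$. They do need a smooth domain, $a_{i0}>0$ and data in
$H^{-1}$.
\item For $s=1$ under detailed balance there are approximations by spatially
discrete systems \cite{DDD} and by nonlocal systems \cite{DM}. In the same
case, with noise, Braukhoff, Huber and J\"ungel \cite{BHJ} avoid time
discretization. They regularize the relation between density and entropy
variable by a higher-order operator, invert it, and solve an evolution
equation in an infinite-dimensional space.
\item Braukhoff, Perugia and Stocker \cite{BPS} give a space-time Galerkin
proof for systems whose entropy forces the solution to be bounded.
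\end{itemize}
Other conditions on the coefficients for $s=1$ were found in
\cite{CJW,DH}. The most recent of these papers, \cite{DH}, still refers to
\cite{CDJ} for the construction of solutions.

What is new here is the proof. It uses one construction for all $s$, and it
rests on three simplifications.

\begin{enumerate}
\item \emph{The approximate problem is an ODE.} We use a Galerkin method in
the entropy variable $w$ and replace $\pa_tu$ by $\pa_t(u+\eps w)$. The
entropy then controls $w$, so the ODE has a solution on $[0,T]$. This
combines the Galerkin ansatz of \cite{DLM} with a zeroth-order version of
the regularization in \cite{BHJ}.
\item \emph{No correction matrices are needed.} We replace the rate $r^s$ by
$r^s+\eps r$, as \cite{DLM} does for two species. With a suitable
self-diffusion term, this keeps both the form $\Delta F(u)$ and the constant
$\kappa$ for every $n$ and $s$. One computation covers (a)--(d).
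\item \emph{Compactness is proved directly.} The ODE gives convergence
against a dense set of test functions at each fixed time. Strong convergence
then follows in a few lines from Rellich's theorem and dominated
convergence. This is a nonlinear variant of a known principle; compare
\cite{RT}.
\end{enumerate}

\section{Proof of the theorem}

We write $\|\cdot\|_a$ for the norm of $L^a(\Omega)$. Only textbook results
are used, and we record two of them. First, on a set of finite measure, a
sequence that is bounded in $L^a$, $1<a<\infty$, and converges a.e.\ also
converges weakly in $L^a$ and strongly in $L^1$. Second, the Poincar\'e and
Gagliardo--Nirenberg inequalities state that, for $1\le a<\infty$ and
$\psi\in H^1(\Omega)\cap L^a(\Omega)$,
\[
 \|\psi\|_{H^1}\le C\big(\|\na\psi\|_2+\|\psi\|_a\big),\qquad
 \int_\Omega|\psi|^{2+2a/d}\le C\|\psi\|_{H^1}^2\|\psi\|_a^{2a/d}.
\]
Let $v\ge0$ with $v,v^s\in H^1(\Omega)$ and $\|v\|_\mu\le M$. Taking
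$(\psi,a)=(v^s,\mu/s)$ and $(\psi,a)=(v,1)$ gives, respectively,
\begin{align}
 \|v^s\|_{H^1}^2+\|v\|_p^p&\le C_M\big(1+\|\na v^s\|_2^2\big),\label{gn1}\\
 \|v^{1+1/d}\|_2^2&\le C_M\big(1+\|\na v\|_2^2\big).\label{gn2}
\end{align}

From now on $N$ is a positive integer, $\eps=1/N$, and constants $C$ do not
depend on $N$.

\subsection*{Step 1. The entropy dissipation}

For $r\ge0$ put
\[
 g(r)=r^s+\eps r,\qquad G(r)=r^{s+1}+\frac{s+1}{2s}\,\eps r^2,\qquad
 h=h_s+\eps h_1 .
\]
These functions are chosen so that, for $r>0$,
\begin{equation}\label{rel}
 h''(r)=\frac{g'(r)}r,\qquad G'(r)=\Big(1+\frac1s\Big)rg'(r),\qquad
 0<rg'(r)\le\mu g(r).
\end{equation}
The function $h'=h_s'+\eps\log$ maps $(0,\infty)$ onto $\R$, so it has a
smooth increasing inverse $U:\R\to(0,\infty)$. Define
\[
 F_i^\eps(u)=a_{i0}u_i+a_{ii}G(u_i)+\sum_{j\ne i}a_{ij}u_ig(u_j).
\]
Then $|F^\eps(u)-F(u)|\le C\eps|u|^2$.

\begin{lemma}
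Let $w_i\in H^1(\Omega)\cap L^\infty(\Omega)$ and $u_i=U(w_i)$. Then, a.e.\
in $\Omega$,
\[
 \sum_i\pi_i\na F_i^\eps(u)\cdot\na w_i\ \ge\
 \kappa\sum_i\big(|\na u_i^s|^2+\eps^2|\na u_i|^2\big).
\]
\end{lemma}

\begin{proof}
Each $u_i$ takes values in a compact subset of $(0,\infty)$, so the chain
rule applies. Put $y_i=g'(u_i)\na u_i$. By \eqref{rel}, $\na w_i=y_i/u_i$ and
\begin{align*}
 \na F_i^\eps(u)\cdot\na w_i
 &=\Big(\frac{a_{i0}}{u_ig'(u_i)}+\Big(1+\frac1s\Big)a_{ii}\Big)|y_i|^2
 +\sum_{j\ne i}a_{ij}\Big(\frac{g(u_j)}{u_ig'(u_i)}|y_i|^2+y_i\cdot y_j\Big)\\
 &\ge\Big(1+\frac1s\Big)a_{ii}|y_i|^2
 +\sum_{j\ne i}a_{ij}\Big(\frac{g(u_j)}{\mu g(u_i)}|y_i|^2-|y_i||y_j|\Big).
\end{align*}
Multiply by $\pi_i$ and sum over $i$. As in \cite{CDJ}, group the terms
$(i,j)$ and $(j,i)$ and apply the arithmetic-geometric mean inequality twice:
\begin{align*}
 &\frac1\mu\Big(c_{ij}\frac{g(u_j)}{g(u_i)}|y_i|^2
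 +c_{ji}\frac{g(u_i)}{g(u_j)}|y_j|^2\Big)-(c_{ij}+c_{ji})|y_i||y_j|\\
 &\qquad\ge-2\gamma_{ij}|y_i||y_j|\ge-\gamma_{ij}\big(|y_i|^2+|y_j|^2\big).
\end{align*}
By (H3), the whole sum is at least $\kappa\sum_i|y_i|^2$. Finally,
$|y_i|=|\na u_i^s|+\eps|\na u_i|$.
\end{proof}

\subsection*{Step 2. The ordinary differential equation}

Fix a dense sequence $(\phi_k)$ in $X$ with $\phi_1=1$. Let
$V_N=\operatorname{span}\{\phi_1,\dots,\phi_N\}$ and
$\bar u_i=\min\{u_i^0,N\}$. We look for $w_1(t),\dots,w_n(t)\in V_N$ such
that, with $u_i=U(w_i)$,
\begin{equation}\label{ode}
 \frac d{dt}\int_\Omega(u_i+\eps w_i)\phi=\langle R_i,\phi\rangle,\qquad
 \int_\Omega(u_i+\eps w_i)(0)\,\phi=\int_\Omega\bar u_i\phi
 \qquad\text{for all }\phi\in V_N .
\end{equation}
Here $R_i(t)\in X'$ is defined by
\[
 \langle R_i,\phi\rangle=-\int_\Omega\na F_i^\eps(u)\cdot\na\phi
 +\int_\Omega f_i(u)\phi,\qquad\phi\in X.
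\]

\emph{The initial value.} Let $\Psi$ be a primitive of $U$. It is convex,
hence bounded below by an affine function. So the continuous function
$v\mapsto\int_\Omega\big(\Psi(v)+\frac\eps2v^2-\bar u_iv\big)$ is coercive
on the finite-dimensional space $V_N$. Let $w_i(0)$ be a minimizer. The
derivative vanishes there, which is the initial condition in \eqref{ode}.

By convexity, $h(u_i)\le h(\bar u_i)+w_i(u_i-\bar u_i)$. Taking
$\phi=w_i(0)$ in the initial condition therefore gives
\begin{equation}\label{init}
 \int_\Omega\big(h(u_i(0))+\eps w_i(0)^2\big)\le\int_\Omega h(\bar u_i)
 \le\int_\Omega\big(h_s(u_i^0)+1+u_i^0\big)\le C.
\end{equation}
The second inequality holds because $h_s$ increases on $[1,\infty)$ and
$h_1(\bar u_i)\le1+\bar u_i\log N$.

\emph{Local existence.} Expand $w_i$ in an $L^2$-orthonormal basis $(e_k)$
of $V_N$. In \eqref{ode}, the time derivative of the coefficient vector of
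$w_i$ is multiplied by the symmetric matrix
\[
 \Big(\int_\Omega\big(U'(w_i)+\eps\big)e_ke_l\Big)_{k,l}\ \ge\ \eps I .
\]
Since $V_N\subset H^1(\Omega)\cap L^\infty(\Omega)$, this matrix and the
numbers $\langle R_i,e_k\rangle$ are smooth functions of the coefficients of
$w$. The Picard--Lindel\"of theorem gives a $C^1$ solution, which can be
continued as long as $w$ stays bounded in $V_N^n$.

\subsection*{Step 3. The entropy estimate}

Put
\[
 E(t)=\sum_i\pi_i\int_\Omega\Big(h(u_i)+\frac\eps2w_i^2\Big),\qquad
 D(t)=\sum_i\big(\|\na u_i^s\|_2^2+\eps^2\|\na u_i\|_2^2\big).
\]
By \eqref{init}, $E(0)\le C$. Let $[0,t_*]\subset[0,T]$ be any interval on
which the solution exists and $E\le N$. The constants below do not depend on
$t_*$.

On $[0,t_*]$ we have $\|\eps w_i\|_2^2\le2\eps E/\pi_i\le C$. So the choice
$\phi=1$ in \eqref{ode} gives
\[
 \|u_i(t)\|_1\le C+b_{i0}\int_0^t\|u_i\|_1\,d\tau ,
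\]
and Gronwall's lemma yields the mass bound $\|u_i(t)\|_1\le C$.

The identity $rh_s'(r)=s(h_s(r)+r-1)$ holds for all $s>0$. It implies
\[
 -(s+1)\le rh'(r)\le(s+1)\big(h(r)+r\big),
\]
and hence $f_i(u)w_i\le C\big(h(u_i)+u_i+\sum_ju_j^\sigma\big)$. Now take
$\phi=w_i(t)$ in \eqref{ode}. The lemma and the mass bound give
\[
 E'=\sum_i\pi_i\int_\Omega w_i\,\pa_t(u_i+\eps w_i)
 =\sum_i\pi_i\langle R_i,w_i\rangle
 \le-\kappa D+C(1+E)+C\sum_j\int_\Omega u_j^\sigma .
\]
If $s\ge1$, then $\sigma=1$ and the last term is bounded. If $s<1$, then
$\mu=1$ and $\sigma<p$, so the mass bound and \eqref{gn1} give
\[
 \int_\Omega u_j^\sigma\le\delta\|u_j\|_p^p+C_\delta
 \le C\delta(1+D)+C_\delta\qquad\text{for every }\delta>0.
\]
With $\delta$ small, we obtain $E'+\frac\kappa2D\le C(1+E)$ in both cases.
By Gronwall's lemma,
\begin{equation}\label{ent}
 \sup_{[0,t_*]}E+\int_0^{t_*}D\,dt\le C_0 .
\end{equation}
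Here $C_0$ is independent of $N$ and $t_*$, and we may assume $E(0)\le C_0$
for all $N$.

Let $N>C_0$. If $E$ reached the value $N$ for the first time at some
$t_*\le T$, then \eqref{ent} would give $N\le C_0$. So $E$ stays below $N$,
and $w$ stays bounded in $V_N^n$. Hence the solution exists on $[0,T]$, and
\eqref{ent} holds with $t_*=T$.

\subsection*{Step 4. Uniform bounds}

From \eqref{ent}, the inequality $r^\mu\le C(1+h(r))$ and \eqref{gn1} we get
\begin{equation}\label{bounds}
 \sup_t\|u_i\|_\mu+\int_0^T\big(\|u_i^s\|_{H^1}^2+\|u_i\|_p^p\big)dt\le C,
 \qquad\sup_t\|\eps w_i\|_2\le C\sqrt\eps .
\end{equation}
Thus $f_i(u)$ is bounded in $L^{p/(1+\sigma)}(Q)$, and $F_i(u)$ is bounded in
$L^{p/(1+s)}(Q)$.

The functions $\eps u_j^2$ are also bounded in $L^{p/(1+s)}(Q)$. For $s\ge1$
this follows from $u_j^2\le1+u_j^{1+s}$. For $s<1$, write
$\eps u_j^2=(\eps u_j^{1+1/d})\,u_j^{1-1/d}$. The first factor is bounded in
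$L^2(Q)$ by \eqref{gn2} and \eqref{ent}, and H\"older's inequality applies
because $\frac12+\frac{1-1/d}p=\frac{1+s}p$.

If $s=1$, then moreover $|\na F_i^\eps(u)|\le C(1+|u|)|\na u|$, and
$\frac1p+\frac12=\frac1{q'}$. By the definition of $q'$, we have shown that
\begin{equation}\label{flux}
 f_i(u),\quad F_i^\eps(u)\quad\text{and, if $s=1$,}\quad\na F_i^\eps(u)
 \quad\text{are bounded in }L^{q'}(Q).
\end{equation}
If $s\ne1$, Green's formula gives
\begin{equation}\label{green}
 \langle R_i,\phi\rangle=\int_\Omega F_i^\eps(u)\Delta\phi
 +\int_\Omega f_i(u)\phi\qquad\text{for all }\phi\in X.
\end{equation}
So for every $s$, $R_i$ is bounded in $L^{q'}(0,T;X')$.

\subsection*{Step 5. The limit $N\to\infty$}

We now write $u_i^N$ and $R_i^N$ for the approximations. Along a
subsequence,
\[
 u_i^N\rightharpoonup u_i\ge0\ \text{ in }L^p(Q),\qquad
 R_i^N\rightharpoonup R_i\ \text{ in }L^{q'}(0,T;X').
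\]

\emph{Time derivative and initial value.} Integrate \eqref{ode} in time with
$\phi=\phi_k$ and $N\ge k$. The term with $\eps w_i$ tends to zero by
\eqref{bounds}. So for all $k$ and all $t\in[0,T]$,
\begin{equation}\label{point}
 \lim_{N\to\infty}\int_\Omega u_i^N(t)\phi_k
 =\int_\Omega u_i^0\phi_k+\int_0^t\langle R_i,\phi_k\rangle\,d\tau .
\end{equation}
As functions of $t$, the integrals on the left are uniformly bounded and
converge weakly in $L^p(0,T)$ to $\int_\Omega u_i(t)\phi_k$. Hence there is
a set $S\subset(0,T)$ of full measure such that both sides of \eqref{point}
equal $\int_\Omega u_i(t)\phi_k$ for all $t\in S$ and all $k$. For $k=1$
this gives $\|u_i(t)\|_1\le C$ on $S$. Since $(\phi_k)$ is dense in $X$,
\[
 u_i(t)=u_i^0+\int_0^tR_i\,d\tau\quad\text{in }X',\qquad t\in S.
\]
That is, $\pa_tu_i=R_i\in L^{q'}(0,T;X')$ and $u_i(0)=u_i^0$ in $X'$.

\emph{Strong convergence.} Fix $i$ and $\delta>0$. For $t\in S$ put
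\[
 \rho_N(t)=\|u_i^N(t)-u_i(t)\|_1\le C,\qquad
 B_N(t)=\|u_i^N(t)^s\|_{H^1}^2+\|u_i^N(t)\|_p^p .
\]
We claim that $\big(\rho_N(t)-\delta B_N(t)\big)_+\to0$ for each $t\in S$.

Suppose not. Then $\rho_N(t)\ge c+\delta B_N(t)$ along a subsequence, for
some $c>0$. Along this subsequence $B_N(t)\le C/\delta$. By Rellich's
theorem, a further subsequence of $u_i^N(t)^s$ converges a.e.\ in $\Omega$.
Then $u_i^N(t)$ converges a.e.\ and is bounded in $L^p(\Omega)$, so it
converges in $L^1(\Omega)$. By \eqref{point}, its limit has the same
integral against each $\phi_k$ as $u_i(t)$, and therefore equals $u_i(t)$.
This contradicts $\rho_N(t)\ge c$ and proves the claim.

By dominated convergence and \eqref{bounds},
\[
 \limsup_{N\to\infty}\int_0^T\rho_N\,dt
 \le\lim_{N\to\infty}\int_0^T(\rho_N-\delta B_N)_+\,dt
 +\delta\sup_N\int_0^TB_N\,dt\le C\delta .
\]
Since $\delta$ is arbitrary, $u^N\to u$ in $L^1(Q)$. Along a further
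subsequence, $u^N\to u$ a.e.\ in $Q$.

\emph{Conclusion.} It follows that $(u_i^N)^s\to u_i^s$,
$f_i(u^N)\to f_i(u)$ and $F_i^\eps(u^N)\to F_i(u)$ a.e.\ in $Q$. By
\eqref{bounds}, Fatou's lemma and weak compactness,
$u_i\in L^\infty(0,T;L^\mu(\Omega))$ and $u_i^s\in L^2(0,T;H^1(\Omega))$. By
\eqref{flux},
\[
 f_i(u^N)\rightharpoonup f_i(u),\qquad F_i^\eps(u^N)\rightharpoonup F_i(u)
 \qquad\text{in }L^{q'}(Q).
\]
If $s=1$, then \eqref{flux} also gives
$\na F_i^\eps(u^N)\rightharpoonup\na F_i(u)$ in $L^{q'}(Q)$, and
$\na F_i(u)=\sum_jA_{ij}(u)\na u_j$ by the product rule for $H^1$ functions.

Finally, let $\phi\in L^q(0,T;X)$. Since $R_i^N\rightharpoonup\pa_tu_i$,
\[
 \int_0^T\langle\pa_tu_i,\phi\rangle\,dt
 =\lim_{N\to\infty}\int_0^T\langle R_i^N,\phi\rangle\,dt .
\]
Insert the definition of $R_i^N$ if $s=1$, and \eqref{green} if $s\ne1$. The
weak limits above then give \eqref{weak}. The theorem is proved. \qed

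\section{Two remarks}

(1) The obvious choice $G(r)=rg(r)$ would not suffice in Step 1. For $s<1$
it gives only $G'\ge2rg'$, while condition (b) needs the constant $1+1/s$.
For $s=1$ one need not modify $F$ or $h_1$ at all, and may take $U=\exp$.

(2) The pointwise bound $\sum_i\pi_if_i(u)h'(u_i)\le C(1+\sum_ih(u_i))$,
which is used in \cite{CDJ}, can fail in the range $s<1<\sigma$ allowed by
(H1). For example, let $b_{12}$ be the only nonzero reaction coefficient, fix
$u_1=1/2$, and let $u_2\to\infty$. This is why Step 3 first bounds the mass
and then absorbs $\int_\Omega u_j^\sigma$ into the dissipation.

\end{document}
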